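\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\def\kap{\kappa}
\def\Om{\Omega}
\def\bul{\bullet}
\def\lo{\longrightarrow}
\def\ol{\overline}
\def\cO{\mathcal O}
\def\cW{\mathcal W}
\def\cP{\mathcal P}
\def\cH{\mathcal H}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cE{\mathcal E}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\cD{\mathcal D}
\def\Fp{\mathbb F_p}
\def\crys{\mathrm{crys}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hig}{Hig}

\begin{document}
\title{Log Hodge de Rham spectral sequences of quasi-$F$-split log schemes in every dimension, Gauss-Manin coefficients and the log weak Lefschetz conjecture}
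\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We prove that the log de Rham complex of a quasi-$F$-split log smooth scheme of Cartier type decomposes in all degrees, over any fine log base of characteristic $p>0$. This removes the bounds involving $p$ from the degeneration theorem and the log Kodaira-Akizuki-Nakano vanishing theorem of Nakkajima and Yobuko. We extend both theorems to the Gauss-Manin systems of proper log smooth morphisms with quasi-$F$-split source; these morphisms need not be integral or exact. We also prove the log weak Lefschetz conjecture of Nakkajima and Yobuko, with coefficients and with a bound on the torsion.

\begin{center}{\bf Contents}\end{center}
\noindent
\S1. Introduction\\
\S2. Witt thickenings and $p$-curvature\\
\S3. De Rham complexes with Gauss-Manin coefficients\\
\S4. Degenerations of relative log Hodge de Rham spectral sequences\\
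\S5. Vanishing theorems and monodromy\\
\S6. Proof of the log weak Lefschetz conjecture

\section{Introduction}
Fix a perfect field $\kap$ of characteristic $p>0$, and write $\cW$ and $\cW_n$ for its Witt rings. We denote by $s$ the scheme $\Spec\kap$ with either the trivial log structure or the one associated to $\mathbb N\ni1\mapsto0$. In the second case $s$ is the log point. Its canonical lifts are $\cW(s)$ and $\cW_n(s)$.

Deligne and Illusie \cite{DI} used a lift over $\cW_2$ to decompose the de Rham complex in degrees less than $p$. K.~Kato \cite[(4.12)]{K} did the same for log smooth morphisms of Cartier type. In higher degrees a lift is not sufficient, as Petrov showed in \cite{P1}.

Yobuko \cite{Y} introduced a condition stronger than liftability. Its relative form \cite[(7.1)]{NY} is as follows. Let $X\to S$ be an integral morphism of fine log schemes of characteristic $p$, and let $F\colon X\to X':=X\times_{S,F_S}S$ be the relative Frobenius morphism. Then $X/S$ is \emph{quasi-$F$-split} if, for some $h\geq1$, there is a $\cW_h(\cO_{X'})$-linear map
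\[
\rho\colon F_*\cW_h(\cO_X)\lo\cO_{X'}\qquad\text{with }\rho(1)=1 .
\]
For $S=s$ this says that the underlying scheme of $X$ has finite quasi-$F$-split height. Nakkajima and Yobuko obtained the following consequences. Here $\mathcal I_{X/s}$ is Tsuji's ideal of the horizontal boundary \cite{T1}.

\begin{theo}[{\cite[(1.4), (1.6), (1.7)]{NY}}]\label{ny}
Let $X/s$ be proper, log smooth, of Cartier type and quasi-$F$-split, of pure dimension $d$.

$(1)$ The log Hodge de Rham spectral sequence of $X/s$ degenerates at $E_1$ if $d<p$, or if $d=p$ and $F_*\cO_X$ is locally free.

$(2)$ If $X$ is fs and $\cL$ is ample, then $H^j(X,\mathcal I_{X/s}\Om^i_{X/s}\otimes\cL)=0$ for $i+j>\max\{d,2d-p\}$, and for $i=d$, $j>0$.
\end{theo}

Petrov \cite{P2} removed the bounds involving $p$ for smooth varieties with trivial log structure. Ishizuka and Yoshikawa \cite[Theorems A and B]{IY} removed them for smooth varieties with a simple normal crossing divisor. These results do not cover singular log schemes such as SNCL (simple normal crossing log) schemes, whose Frobenius morphisms are not flat. Our first theorem removes the bounds in general, and it allows any base.

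\begin{theo}\label{A}
Let $S$ be a fine log scheme of characteristic $p$. Let $X/S$ be log smooth, of Cartier type and quasi-$F$-split. Then the following hold$:$

$(1)$ There is an isomorphism $\bigoplus_{i\geq0}\Om^i_{X'/S}[-i]\simeq F_*\Om^\bul_{X/S}$ in $D(\cO_{X'})$ which induces the inverse Cartier isomorphism.

$(2)$ If $g\colon X\to S$ is proper, then the sheaves $R^jg_*\Om^i_{X/S}$ are locally free and commute with base change, and the spectral sequence $E_1^{ij}=R^jg_*\Om^i_{X/S}\Rightarrow R^{i+j}g_*\Om^\bul_{X/S}$ degenerates at $E_1$.

$(3)$ If $S=s$, $X$ is fs and projective of pure dimension $d$, and $\cL$ is ample, then
\[
H^j(X,\Om^i_{X/s}\otimes\cL^{-1})=0\ \ (i+j<d),\qquad
H^j(X,\mathcal I_{X/s}\Om^i_{X/s}\otimes\cL)=0\ \ (i+j>d).
\]
\end{theo}

In particular (\ref{A}) applies, in every dimension, to the log Calabi-Yau schemes of \cite[(1.3)~(2)]{NY} with finite Artin-Mazur height.

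Our main results are versions of (\ref{A}) with coefficients. Let $f\colon X\to Y$ be a log smooth morphism of log smooth integral $S$-schemes, and set
\[
\cH^n:=R^nf_*\Om^\bul_{X/Y},\qquad \cG^n:=\bigoplus_{i+j=n}R^jf_*\Om^i_{X/Y}.
\]
The Gauss-Manin connection and the Kodaira-Spencer field give complexes
\[
\DR(\cH^n):=(\Om^\bul_{Y/S}\otimes\cH^n,\nabla),\qquad
\Hig(\cG^n):=(\Om^\bul_{Y/S}\otimes\cG^n,\theta).
\]
We write $\cG'^n$ for the analogue of $\cG^n$ for $f'\colon X'\to Y'$. Illusie \cite{I} compared these complexes for a semistable morphism which lifts modulo $p^2$, assuming $\dim X/S<p$. Xie \cite{X} added horizontal divisors. The Cartier transforms of \cite{OV} and \cite{Sc} give further comparisons, again under bounds involving $p$. No such bound is needed in the following theorem.

\begin{theo}[{\bf Decomposition with coefficients}]\label{B}
Let $X/S$ be as in {\rm(\ref{A})} and let $Y/S$ be log smooth and integral. Let $f\colon X\to Y$ be a quasi-compact, quasi-separated, log smooth $S$-morphism. Then for every $n$ there is an isomorphism
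\[
F_{Y/S*}\DR(\cH^n)\simeq\Hig(\cG'^n)\quad\text{in }D(\cO_{Y'}).
\]
\end{theo}

\begin{theo}[{\bf Degeneration and vanishing with coefficients}]\label{C}
Let $f\colon X\to Y$ be any proper log smooth morphism of fs log smooth schemes over $s$. Assume that $X$ is quasi-$F$-split. Then the following hold$:$

$(1)$ The spectral sequence $E_1^{ij}=R^jf_*\Om^i_{X/Y}\Rightarrow\cH^{i+j}$ degenerates at $E_1$. Its $E_1$-terms are maximal Cohen-Macaulay $\cO_Y$-modules. They are locally free if the scheme $Y$ is regular or if $f$ is of Cartier type.

$(2)$ If $Y$ is proper, the spectral sequence of the Hodge filtration on $R\Gamma(Y,\DR(\cH^n))$ degenerates at $E_1$.

$(3)$ If $Y$ is projective of pure dimension $r$ and $\cL$ is ample on $Y$, then
\[
H^q(Y,\Hig(\cG^n)\otimes\cL)=0\ \ (q>r),\qquad
H^q(Y,\Hig(\cG^n)\otimes\cL^{-1})=0\ \ (q<r).
\]
\end{theo}

Nothing is assumed about the fibers of $f$. They may be nonreduced, and $f$ need not be flat. For exact morphisms in characteristic $0$, the analogue of (1) is due to Illusie, Kato and Nakayama \cite[(7.2)]{IKN}.

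The proof of (\ref{B}) also gives information about a single log scheme.

\begin{coro}\label{mon}
Let $X$ be a proper fs log smooth quasi-$F$-split scheme over the log point $s$. Let $N$ be the monodromy operator on $H:=H^n_{\rm dR}(X/s)$ and let $\Fil$ be the Hodge filtration. Then $N^k(\Fil^iH)=N^k(H)\cap\Fil^{i-k}H$ for all $i$ and all $k\geq0$.
\end{coro}

We turn to the log weak Lefschetz conjecture. Let $Y/s$ be log smooth. We call an effective Cartier divisor $\iota\colon E\to Y$ \emph{horizontal smooth} if, at each point of $E$, the differential $dy$ of a local equation is part of a basis of $\Om^1_{Y/s}$. We give $E$ the induced log structure.

For $Y$ a projective SNCL scheme of pure dimension $d$ and $E$ ample, Conjecture (1.8) of \cite{NY} concerns the map $\iota^*$ on $H^q_\crys(-/\cW(s))[1/p]$, with the weight filtrations. It predicts a filtered isomorphism for $q\leq d-2$ and a strict injection for $q=d-1$. It is proved in \cite[(1.9), (6.10)]{NY} for liftable pairs with $d\leq p$ and, following Berthelot \cite{B}, for sections of large degree. The next theorem has no splitting or lifting hypothesis.

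\begin{theo}[{\bf Log weak Lefschetz theorem}]\label{D}
Let $Y/s$ be fs, log smooth and projective of pure dimension $d$, and let $E$ be an ample horizontal smooth divisor. Let $\cE$ be a locally free crystal of finite rank on $Y/\cW(s)$. There is an integer $c\geq1$ such that
\[
H^j(Y,\cE_Y\otimes\Om^i_{Y/s}(\log E)(-cE))=0\qquad(i+j<d).\tag{1.6.1}
\]
For any such $c$, the integer $(c-1)!$ kills the kernel of
\[
\iota^*\colon H^q_\crys(Y/\cW(s),\cE)\lo H^q_\crys(E/\cW(s),\iota^*\cE)
\]
for $q\leq d-1$, its cokernel for $q\leq d-2$, and the torsion of its cokernel for $q=d-1$.
\end{theo}

\begin{coro}\label{wl}
$(1)$ Conjecture {\rm(1.8)} of {\rm\cite{NY}} is true.

$(2)$ If $Y$ in {\rm(\ref{D})} is quasi-$F$-split and $\cE$ is the structure sheaf, then $\iota^*$ is bijective for $q\leq d-2$, and it is injective with torsion free cokernel for $q=d-1$.
\end{coro}

The article is organized as follows. In \S2 we prove (\ref{A})~(1). The idea of decomposing the de Rham complex over $\cW_h(\cO_X)/p$ and then applying $\rho$ is Petrov's \cite{P2}; he attributes the decomposition after Frobenius pull-back to Bhatt and to Vologodsky. In place of the de Rham stack we use an explicit differential graded algebra built from a connection and its $p$-curvature. Double complexes of this kind go back to Ogus \cite{O2} and Ogus-Vologodsky \cite{OV}.

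In \S3 we filter this algebra, as Illusie filters the de Rham complex in \cite{I}. We prove (\ref{B}) by identifying $\cG'^n$ locally with a generalized eigenspace of the Gauss-Manin connection. In \S4 we prove (\ref{A})~(2) and (\ref{C})~(1). In \S5 we prove the remaining parts of these two theorems and (\ref{mon}). In \S6 we prove (\ref{D}) and (\ref{wl}).

\medskip\noindent{\bf Notations.}
(1) Sheaves are taken in the \'etale topology. The Zariski forms of our statements follow by direct image.

(2) We identify the \'etale sites of $X$ and $X'$ by $F$, and we usually omit $F_*$. We call $\Om^\bul_{X/S}$ \emph{decomposable} if the conclusion of (\ref{A})~(1) holds.

(3) $\Lambda(\cdots)$ is an exterior algebra over $\Fp$. Angle brackets denote a divided power (PD) polynomial algebra. The zero module counts as maximal Cohen-Macaulay.

\section{Witt thickenings and $p$-curvature}
Let $X/S$ be as in (\ref{A}), and fix $h$ and $\rho$.

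By \emph{coordinates} we mean sections $m_1,\dots,m_d$ of $M_X$ such that the forms $e_i:=d\log m_i$ are a basis of $\Om^1_{X/S}$. They exist locally, since $\Om^1_{X/S}$ is locally free and generated by logarithmic differentials. Let $e'_i\in\Om^1_{X'/S}$ be the pull-back of $e_i$. Write $e_I$, $e'_I$ for wedge products, and write $da=\sum\partial_i(a)e_i$. By \cite[(4.12)~(1)]{K} there is an isomorphism
\[
C^{-1}\colon\Om^j_{X'/S}\overset{\sim}{\lo}\cH^j(\Om^\bul_{X/S}),\qquad
ae'_I\longmapsto[ae_I]\quad(a\in\cO_{X'}).\tag{2.0.1}
\]
In particular $\cO_{X'}$ is the common kernel of the $\partial_i$ in $\cO_X$.

The log derivations dual to the $e_i$ commute and are equal to their own $p$-th powers. Hence the $p$-curvature of an $\cO_X$-module $\mathcal M$ with integrable connection $\sum e_i\nabla_i$ is
\[
\psi=\sum_ie'_i(\nabla_i^p-\nabla_i)\colon\mathcal M\lo\mathcal M\otimes_{\cO_{X'}}\Om^1_{X'/S}.
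\]
It is independent of the coordinates and vanishes for $(\cO_X,d)$; see \cite[\S1.2]{O1}.

Define a thickening $T$ of $X$ over $S$ by
\[
\cO_T:=\cW_h(\cO_X)\otimes_{\cW_h(\cO_S)}\cO_S .
\]
The ideal $J$ of $X$ in $T$ is the image of the Verschiebung. It has square zero, because $V(a)V(b)=pV(ab)$. The canonical divided powers of Witt vectors descend to $J$, because the ideal generated by $V\cW_{h-1}(\cO_S)$ is a sub-PD ideal.

Give $T$ the log structure associated to the composite of $M_X\to\cO_X$ and the Teichm\"uller map. Write $[m]\in M_T$ for the image of $m\in M_X$. Then $X\to T$ is an exact closed immersion of fine log schemes over $S$.

Since $J^2=0$, the formula $a\otimes b\mapsto[a]^pb$ defines a ring homomorphism $\cO_{X'}\to\cO_T$. The map $\rho$ is $\cW_h(\cO_S)$-linear, so it factors through $\cO_T$. The element $[a]^pb$ is the image of $[a\otimes b]\in\cW_h(\cO_{X'})$. We therefore obtain an $\cO_{X'}$-linear map
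\[
\rho\colon\cO_T\lo\cO_{X'},\qquad\rho(1)=1 .
\]
Both $T$ and $\rho$ localize in the \'etale topology.

Let $\cP$ be the structure sheaf of the log PD envelope of $X\to T\times_SX$, taken compatibly with the divided powers on $J$ \cite[(5.3), (5.4)]{K}. It is an algebra over $\cO_T$ and over $\cO_X$. The two resulting $\cO_{X'}$-structures agree, because $a-[a]$ lies in the PD ideal and so has $p$-th power zero. Differentiation along the factor $X$ gives an $\cO_T$-linear integrable connection $\nabla\colon\cP\to\cP\otimes_{\cO_X}\Om^1_{X/S}$ extending $d$.

\begin{lemm}\label{env}
Given coordinates, set $x_i:=m_i/[m_i]-1\in\cP$. Then $\cP=\cO_T\langle x_1,\dots,x_d\rangle$ and $\nabla=\sum e_i\partial_i$, where $\partial_i=(1+x_i)\partial/\partial x_i$.
\end{lemm}
\begin{proof}
By log smoothness there is locally an $S$-retraction $T\to X$. Such retractions form a torsor under $\mathcal Hom(\Om^1_{X/S},J)$ by \cite[(3.9)]{K}, so we can choose one which pulls each $m_i$ back to $[m_i]$.

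By \cite[(6.5)]{K}, the log PD envelope of the diagonal of $X/S$ is the PD polynomial algebra over $\cO_X$ on the sections $p_2^*m_i/p_1^*m_i-1$. Its base change along the retraction has the universal property of $\cP$. Finally $\nabla x_i^{[k]}=x_i^{[k-1]}\nabla x_i$ and $\nabla x_i=(1+x_i)e_i$.
\end{proof}

Consider the graded commutative algebras
\[
A:=\Om^\bul_{X/S},\qquad C:=\bigoplus_j\Om^j_{X'/S}[-j],\qquad B:=\cO_T\otimes_{\cO_{X'}}C,\qquad
K:=\cP\otimes_{\cO_X}A\otimes_{\cO_{X'}}C .
\]
The differential is $d$ on $A$ and zero on $B$ and $C$. Locally $K=\cP\otimes\Lambda(e_1,\dots,e_d,e'_1,\dots,e'_d)$, and we set
\[
D:=\sum_i\bigl(e_i\partial_i+e'_i(\partial_i^p-\partial_i)\bigr).\tag{2.1.1}
\]
The operators $\partial_i$ and $\partial_i^p-\partial_i$ are commuting derivations of $\cP$, so $D$ is a derivation with $D^2=0$. It equals $\nabla+\psi$ on $\cP$, it equals $d$ on $A$, and it is zero on $B$. These generate $K$, so $D$ is independent of the coordinates. Thus we have global $\cO_{X'}$-linear morphisms of complexes
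\[
A\overset{\alpha}{\lo}K\overset{\beta}{\longleftarrow}B\overset{\rho}{\lo}C.\tag{2.1.2}
\]

\begin{prop}\label{key}
$(1)$ The morphism $\beta$ is a quasi-isomorphism.

$(2)$ For $a\in\cO_{X'}$, the cocycles $ae_I$ and $ae'_I$ of $K$ are cohomologous.
\end{prop}
\begin{proof}
(1): Filter $B$ and $K$ by the degree in $C$. On graded pieces, $\beta$ is the tensor product of $\cO_T\to(\cP\otimes\Om^\bul_{X/S},\nabla)$ with a locally free $\cO_{X'}$-module. The forms $\nabla x_i=(1+x_i)e_i$ are a basis, so (\ref{env}) and the PD Poincar\'e lemma apply.

(2): Set $\ell_i:=\sum_{k=1}^p(-1)^{k-1}(k-1)!\,x_i^{[k]}$. Since $x_i^p=0$, we have
\[
\partial_i\ell_i=(1+x_i)\sum_{k=0}^{p-1}(-x_i)^k=1 .
\]
Hence $\partial_i^p\ell_i=0$ and $D\ell_i=e_i-e'_i$. The assertion follows because $K$ is a differential graded $\cO_{X'}$-algebra.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{A})~(1)}]
By (\ref{key}), the diagram (2.1.2) defines a morphism $A\to C$ in $D(\cO_{X'})$ which sends $[ae_I]$ to $ae'_I$ on cohomology sheaves. This is the inverse of (2.0.1).
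\end{proof}

\section{De Rham complexes with Gauss-Manin coefficients}
Let $f\colon X\to Y$ be as in (\ref{B}), and fix $n$. In each of $A$, $K$, $B$, $C$, consider the differential ideal generated by those of its $1$-forms which come from $Y$ or from $Y'$, and filter by the powers of this ideal. The maps (2.1.2) preserve the filtrations.

For such a filtered complex $M$ set $\ol M:=\gr^0M$, and let
\[
E(M):=(R^{n+a}f_*\gr^aM,\ d_1)_{a\geq0}
\]
be the $n$-th row of the $E_1$-term of its spectral sequence. By the definitions of the Gauss-Manin connection and the Kodaira-Spencer field, $E(A)=\DR(\cH^n)$ and $E(C)=\Hig(\cG'^n)$. We have $\cO_{Y'}$-linear morphisms
\[
E(A)\lo E(K)\longleftarrow E(B)\lo E(C).\tag{3.0.1}
\]
We shall show that the middle arrow is a quasi-isomorphism and that the resulting morphism $E(A)\to E(C)$ in $D(\cO_{Y'})$ is an isomorphism.

Both claims are local on $Y$. So assume that $Y$ is affine with coordinates $m_1,\dots,m_r$. By \cite[(3.12)]{K}, they extend locally on $X$ to coordinates $m_1,\dots,m_d$. For $i\leq r$ the sections $x_i$, $e_i$, $e'_i$ are defined on all of $X$. Write $e=(e_1,\dots,e_r)$ and $e'=(e'_1,\dots,e'_r)$, and set
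\[
\Pi:=\Fp\langle x_1,\dots,x_r\rangle,\qquad K_1:=\Lambda(e)\otimes_{\Fp}\Pi\otimes_{\Fp}B\subset K .
\]
This is a differential subalgebra containing $B$, and we filter it in the same way. We have $\gr K=\Lambda(e,e')\otimes\ol K$, $\gr K_1=\Lambda(e,e')\otimes\ol K_1$ and $\ol K_1=\Pi\otimes\ol B$. The proof of (\ref{key})~(1), applied to the variables $x_{r+1},\dots,x_d$, shows that $\ol K_1\to\ol K$ is a quasi-isomorphism. Hence $E(K_1)=E(K)$.

Using the augmentation $\Pi\to\Fp$, $g\mapsto g(0)$, define a morphism in $D(\cO_{X'})$ by
\[
\tau\colon\Om^\bul_{X/Y}=\ol A\lo\ol K\overset{\sim}{\longleftarrow}\Pi\otimes\ol B\lo\ol B\overset{\rho}{\lo}\ol C=\bigoplus_j\Om^j_{X'/Y'}[-j].
\]
The connecting morphism $\gr^0A\to\gr^1A[1]$ has the form $\sum_{i\leq r}e_i\nabla_i$, where each $\nabla_i$ is an endomorphism of $\ol A$ in $D(\cO_{X'})$. Set $\pi:=(1-\nabla_1^{p-1})\cdots(1-\nabla_r^{p-1})$.

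\begin{lemm}\label{eig}
$(1)$ The endomorphisms $\nabla_i^p-\nabla_i$ of $\ol A$ are nilpotent, and $\pi^{p^k}$ is idempotent for $k\gg0$.

$(2)$ Let $\ol A_0$ be the direct summand of $\ol A$ defined by this idempotent. Then $\tau\colon\ol A_0\to\ol C$ is an isomorphism. On cohomology sheaves its inverse sends $e'_I$ to $[e_I]$ for $I\subset\{r+1,\dots,d\}$.
\end{lemm}
\begin{proof}
On $\cO_X$ the operators $\partial_1,\dots,\partial_d$ commute and satisfy $\partial_i^p=\partial_i$. So locally $\cO_X$ is the direct sum of their joint eigenspaces $\cO_\lambda$ $(\lambda\in\Fp^d)$, and $\cO_0=\cO_{X'}$ by (2.0.1). Since $\ol A$ is the Koszul complex of $\partial_{r+1},\dots,\partial_d$, its $j$-th cohomology sheaf is
\[
\bigoplus_{\lambda_{r+1}=\dots=\lambda_d=0}\cO_\lambda\otimes\Lambda^j(e_{r+1},\dots,e_d).
\]
On the summand indexed by $\lambda$, the endomorphism $\nabla_i$ acts as $\lambda_i$. Thus $\pi$ induces the projection onto the summand $\lambda=0$, and both $\nabla_i^p-\nabla_i$ and $\pi^2-\pi$ induce zero.

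An endomorphism of a bounded complex in the derived category is nilpotent if it is zero on all cohomology sheaves. As $(\pi^2-\pi)^{p^k}=\pi^{2p^k}-\pi^{p^k}$, we obtain (1).

Idempotents split in $D(\cO_{X'})$, and the cohomology sheaves of $\ol A_0$ are locally free over $\cO_{X'}$ on the classes $[e_I]$. By (\ref{key})~(2), $\tau[e_I]=e'_I$. This proves (2).
\end{proof}

\begin{proof}[Proof of {\rm(\ref{B})}]
All sums below run over $i\leq r$. Set $\cG_T:=R^nf_*\ol B$. The functor $R^nf_*$ commutes with direct sums, because $f$ is quasi-compact and quasi-separated. So the complexes in (3.0.1) are the following Koszul complexes:
\begin{align*}
E(A)&=\Lambda(e)\otimes\cH^n, & d_1&=\textstyle\sum e_i\nabla_i,\\
E(B)&=\Lambda(e')\otimes\cG_T,\quad E(C)=\Lambda(e')\otimes\cG'^n, & d_1&=\textstyle\sum e'_i\theta_i,\\
E(K_1)&=\Lambda(e,e')\otimes\Pi\otimes\cG_T, & d_1&=\textstyle\sum\bigl(e_i\partial_i+e'_i(\partial_i^p-\partial_i+\theta_i)\bigr).
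\end{align*}
The second line defines the $\theta_i$. The third follows from (2.1.1) and the Leibniz rule; there $\partial_i$ acts on $\Pi$ and $\theta_i$ acts on $\cG_T$. Filtering by the degree in $e'$ and applying the Poincar\'e lemma for $\Pi$, we see that $E(\beta)$ is a quasi-isomorphism.

Next we write down an inverse. The substitution $e_i\mapsto(1-\partial_i^{p-1})e'_i$ transforms the differential of $E(K_1)$ into $\sum e'_i\theta_i$. Therefore
\[
\varepsilon(e_Ie'_J\otimes g\otimes v):=\Bigl(\prod_{i\in I}(1-\partial_i^{p-1})g\Bigr)(0)\cdot e'_Ie'_J\otimes v
\]
is a morphism of complexes $E(K_1)\to E(B)$, and $\varepsilon\circ E(\beta)={\rm id}$.

The morphism $E(\alpha)$ is $\Lambda(e)$-linear and commutes with $d_1$. Comparing coefficients of $e_i$, we find that it carries $\nabla_i$ to $\partial_i$. Hence the morphism $E(A)\to E(C)$ defined by (3.0.1) is represented by the morphism of complexes
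\[
e_I\otimes v\longmapsto e'_I\otimes\tau\Bigl(\prod_{i\in I}(1-\nabla_i^{p-1})v\Bigr)\qquad(v\in\cH^n).\tag{3.1.1}
\]

The $\nabla_i$ commute on $\cH^n$. By (\ref{eig})~(1), $\cH^n$ is the direct sum of their joint generalized eigenspaces $\cH^n_\lambda$ $(\lambda\in\Fp^r)$, and $\cH^n_0=R^nf_*\ol A_0$. For $\lambda\neq0$ some $\nabla_i$ is invertible on $\cH^n_\lambda$, so $\Lambda(e)\otimes\cH^n_\lambda$ is acyclic. On $\cH^n_0$ all the operators $1-\nabla_i^{p-1}$ are invertible, and $\tau\colon\cH^n_0\to\cG'^n$ is bijective by (\ref{eig})~(2). So (3.1.1) maps $\Lambda(e)\otimes\cH^n_0$ isomorphically onto $E(C)$, and it is a quasi-isomorphism.
\end{proof}

Since (3.1.1) commutes with the differentials, we have also shown that
\[
\tau\colon\cH^n_0\overset{\sim}{\lo}\cG'^n\quad\text{satisfies}\quad\theta_i\circ\tau=\tau\circ(\nabla_i-\nabla_i^p).\tag{3.1.2}
\]

\section{Degenerations of relative log Hodge de Rham spectral sequences}
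The first lemma is a variant of \cite[(4.1.2)]{DI}. Together with (\ref{A})~(1) it proves (\ref{A})~(2).

\begin{lemm}\label{nak}
Let $g\colon V\to U$ be proper, log smooth and of Cartier type, and assume that $\Om^\bul_{V/U}$ is decomposable. Then the sheaves $R^jg_*\Om^i_{V/U}$ are locally free and commute with base change, and the Hodge de Rham spectral sequence of $g$ degenerates at $E_1$.
\end{lemm}
\begin{proof}
The morphism $g$ is flat \cite[(4.5)]{K}. So the complexes $Rg_*\Om^i_{V/U}$ are perfect and commute with derived base change. We may assume that $U$ is the spectrum of a local ring with maximal ideal $\mathfrak m$.

Call a bounded complex of finite free modules minimal if its differential vanishes modulo $\mathfrak m$. By forming successive cones, represent $R\Gamma(V,\Om^\bul_{V/U})$ with its Hodge filtration by a filtered complex $M$ whose graded pieces are minimal. Decomposability gives a quasi-isomorphism between $M$ and $F_U^*\gr M$. The latter complex is minimal and has the same total rank as $M$. Hence $M$ is minimal too, and the two complexes are isomorphic.

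Let $I$ and $I_0$ be the ideals generated by the matrix entries of the differentials of $M$ and $\gr M$. Then $I_0\subset I$, and $I$ is generated by the $p$-th powers of elements of $I_0$. So $I\subset\mathfrak mI$, and $I=0$ by Nakayama's lemma. Thus $M$ has zero differential, which gives all the assertions.
\end{proof}

\begin{prop}\label{bc}
Let $f$ be as in {\rm(\ref{B})}, and assume that $Y$ is affine and has coordinates. Let $f_1\colon X_1\to Y_1$ be log smooth and of Cartier type. Suppose that there are morphisms $u\colon X_1\to X$ and $g\colon Y_1\to Y$ such that $fu=gf_1$ and $u^*\Om^1_{X/Y}\to\Om^1_{X_1/Y_1}$ is an isomorphism. Then $\Om^\bul_{X_1/Y_1}$ is decomposable, globally over $Y_1$.
\end{prop}
\begin{proof}
By (\ref{eig})~(2) we have a morphism $u^{-1}\ol C\to u^{-1}\ol A\to\Om^\bul_{X_1/Y_1}$ in $D(u^{-1}\cO_{X'})$. Extend scalars along the natural morphism $X_1\times_{Y_1,F_{Y_1}}Y_1\to X'$. The images of $m_{r+1},\dots,m_d$ are coordinates for $X_1/Y_1$. So the extended morphism induces the isomorphism (2.0.1) for $X_1/Y_1$.
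\end{proof}

We use the following facts about morphisms of fs log schemes.

(a) Saturated morphisms are stable under base change, and in characteristic $p$ they are of Cartier type. A log smooth integral morphism is saturated if and only if its fibers are reduced \cite[II (2.13), (2.14), (4.2)]{T2}.

(b) \'Etale locally on its target, a quasi-compact morphism becomes integral after fs base change by a log blow-up \cite[Theorem 1.1]{FK}.

(c) A quasi-compact integral morphism to a quasi-compact log scheme with a chart $Q$ becomes saturated after fs base change by $l\colon Q\to Q$, for some $l\geq1$ \cite[II (3.4)]{T2}.

\begin{lemm}\label{tor}
Let $V$ be an fs log smooth scheme over $s$.

$(1)$ The morphism $V\to s$ is integral. \'Etale locally, $V$ is the exact closed subscheme $\{t=0\}$ of a log scheme strictly \'etale over an affine toric variety. Here $t$ is zero if the log structure of $s$ is trivial, and $t$ is a monomial otherwise. In particular $V$ is Cohen-Macaulay, and its local dimension is the rank of $\Om^1_{V/s}$.

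$(2)$ If $V$ is quasi-$F$-split, then $V/s$ is saturated and of Cartier type.
\end{lemm}
\begin{proof}
(1): This follows from \cite[(4.4), (3.5)]{K}. The chart monoid can be taken saturated. Its torsion has order prime to $p$, so it only contributes an \'etale covering. An \'etale scheme over $\{t=0\}$ extends locally over the toric variety. Toric varieties are Cohen-Macaulay.

(2): If $a^p=0$, then $a\otimes1=\rho([a]^p)=0$, so $a=0$. Thus $V$ is reduced, and (a) applies.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{C})~(1)}]
By (\ref{tor}), $f$ satisfies the hypotheses of (\ref{B}). The assertions are \'etale local on $Y$. So let $Y$ be affine of pure dimension $r$, with coordinates. If $f$ is of Cartier type, apply (\ref{bc}) with $f_1=f$, and then (\ref{nak}). The general case takes three steps.

\emph{Step 1: a saturated model.} Write $Y=\{t=0\}\subset\cY$ as in (\ref{tor}), with $\cY$ affine and \'etale over a toric variety $Z=\Spec\kap[Q]$. After shrinking, the blow-up in (b) is induced by a projective birational toric morphism $Z_0\to Z$. Let $Z_1\to Z_0$ be the toric endomorphism of $Z_0$ given by multiplication by $l$, where $l$ is chosen by (c) for all the affine charts of $Z_0$. Set
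\[
\cY_1:=\cY\times_ZZ_1,\qquad Y_1:=Y\times_ZZ_1=\{t=0\}\subset\cY_1 .
\]
The scheme $Y_1$ is Cohen-Macaulay of pure dimension $r$, and $g\colon Y_1\to Y$ is projective. Let $X_0$ and $X_1$ be the fs base changes of $X$ to $Z_0$ and $Z_1$. Then $f_1\colon X_1\to Y_1$ is proper, log smooth and saturated. The projection $u\colon X_1\to X$ satisfies $u^*\Om^i_{X/Y}=\Om^i_{X_1/Y_1}$.

We claim that $\cO_X\to Ru_*\cO_{X_1}$ has a retraction. In the charts of (\ref{tor}) for $X$, the log blow-up $X_0\to X$ comes from a proper birational toric morphism. Such a morphism has derived direct image $\cO$ on the structure sheaf. This persists modulo a monomial, which is a nonzerodivisor on both toric varieties.

The morphism $X_1\to X_0$ is finite, and $\cO_{X_1}$ is graded by $Q^{\rm gp}/l$. On a chart $P$ of $X_0$ it is the base change of $\mathbb Z[P]\to\mathbb Z[P_1]$, where $P_1$ is the saturation of $P$ in $P^{\rm gp}\oplus_{Q^{\rm gp}}l^{-1}Q^{\rm gp}$. Since $P_1\cap P^{\rm gp}=P$, the part of degree $0$ is $\cO_{X_0}$. This proves the claim. By the projection formula,
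\[
H^j(X,\Om^i_{X/Y})\lo H^j(X_1,\Om^i_{X_1/Y_1})\quad\text{is a split injection of $\cO(Y)$-modules.}\tag{4.3.1}
\]

\emph{Step 2: cohomology of the Hodge bundles on $Y_1$.} By (\ref{bc}) and (\ref{nak}), the sheaf $G:=\bigoplus_{i,j}R^jf_{1*}\Om^i_{X_1/Y_1}$ is locally free. It is the graded sheaf of the Hodge filtration on $H:=\bigoplus_nR^nf_{1*}\Om^\bul_{X_1/Y_1}$. The decomposition in (\ref{bc}) is global over $Y_1$, so $H\simeq F_{Y_1}^*G$. Consequently, for $k\geq1$,
\[
F_{Y_1}^{k*}G\ \text{ has a finite filtration with graded sheaf }\ F_{Y_1}^{(k-1)*}G.\tag{4.3.2}
\]

Let $y$ be a closed point of $Y$. Let $\mathfrak h$ be one of the functors $H^q(\cY_1,-)$ and $H^q_{g^{-1}(y)}(\cY_1,-)$. We claim that
\[
\mathfrak h(G\otimes\mathcal M)=0\text{ for some line bundle $\mathcal M$ on $Z_1$}\quad\Longrightarrow\quad\mathfrak h(G)=0.\tag{4.3.3}
\]
We use splitting along a divisor, as in \cite{MR}. The support of the fan of $Z_1$ is the cone of $Z$, and some character is positive on all its nonzero vectors. Hence $\mathcal M\simeq\cO(\Delta)$ with $\Delta$ effective and torus invariant.

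Let $p^k$ exceed all coefficients of $\Delta$. Then $\cO_{Z_1}\to F^k_*\cO(\Delta)$ has a retraction: send a character $\chi^m$ to $\chi^{m/p^k}$ if $p^k$ divides $m$, and to $0$ otherwise. This retraction pulls back along the \'etale morphism $\cY_1\to Z_1$. So $G$, regarded as a sheaf on $\cY_1$, is a direct summand of $F^k_{\cY_1*}(F_{\cY_1}^{k*}G\otimes\mathcal M)$.

If $t=0$, then $F_{\cY_1}^{k*}G=F_{Y_1}^{k*}G$. Otherwise $F_{\cY_1}^{k*}G$ is locally free over $\cO_{\cY_1}/t^{p^k}$, and its $t$-adic graded pieces are copies of $F_{Y_1}^{k*}G$. By (4.3.2) and induction on $k$, we have $\mathfrak h(F_{Y_1}^{k*}G\otimes\mathcal M)=0$. This proves (4.3.3).

Let $\mathcal A$ be a sufficiently ample line bundle on $Z_1$. By Serre's vanishing theorem, $G\otimes\mathcal A$ and $G^\vee\otimes\omega_{Y_1}\otimes\mathcal A$ have no higher cohomology on $Y_1$. By Grothendieck duality and local duality, the second vanishing gives $H^q_{g^{-1}(y)}(Y_1,G\otimes\mathcal A^{-1})=0$ for $q<r$. Now (4.3.3) yields
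\[
H^q(Y_1,G)=0\quad(q>0),\qquad H^q_{g^{-1}(y)}(Y_1,G)=0\quad(q<r).\tag{4.3.4}
\]

\emph{Step 3: descent to $Y$.} By (4.3.4), no step of the Hodge filtration of $H$ has higher cohomology. So $\bigoplus_nH^n(X_1,\Om^{\geq i}_{X_1/Y_1})=\Gamma(Y_1,\Fil^iH)$, and this injects into $\Gamma(Y_1,H)$. Thus the spectral sequence $H^j(X_1,\Om^i_{X_1/Y_1})\Rightarrow H^{i+j}(X_1,\Om^\bul_{X_1/Y_1})$ degenerates at $E_1$. By (4.3.1) and induction on the page, so does the one for $X/Y$.

Again by (4.3.4), $Rg_*G=g_*G$ has depth at least $r$ at every closed point. By (4.3.1), $R^jf_*\Om^i_{X/Y}$ is a direct summand of it. So this sheaf is maximal Cohen-Macaulay, and it is locally free if $Y$ is regular.
\end{proof}

\section{Vanishing theorems and monodromy}
\begin{proof}[Proof of {\rm(\ref{C})~(2), (3)}]
In the notation of \S3, the stupid filtration of $A$ gives sequences
\[
0\lo E(\Om^{\geq i+1}_{X/s})\lo E(\Om^{\geq i}_{X/s})\lo E(\Om^i_{X/s}[-i])\lo0 .
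\]
They are exact by (\ref{C})~(1). The term of degree $a$ of the middle complex is $\Om^a_{Y/s}\otimes\Fil^{i-a}\cH^n$. These subcomplexes form the Hodge filtration of $\DR(\cH^n)$, and its graded complex is therefore $\Hig(\cG^n)$.

Let $Y$ be proper. For a line bundle $\mathcal M$ on $Y$, let $\mathcal M'$ be its pull-back to $Y'$, and set $h^q(\mathcal M):=\dim H^q(Y,\Hig(\cG^n)\otimes\mathcal M)$. Since $\kap$ is perfect, $Y'\to Y$ is an isomorphism of schemes, and it identifies $\Hig(\cG^n)$ with $\Hig(\cG'^n)$. Using (\ref{B}), the Hodge filtration and $F^*\mathcal M'=\mathcal M^p$, we obtain
\[
h^q(\mathcal M)=\dim H^q(Y',F_*\DR(\cH^n)\otimes\mathcal M')\leq h^q(\mathcal M^p).\tag{5.0.1}
\]
For $\mathcal M=\cO_Y$, the equality in (5.0.1) is (2).

For (3) we follow Raynaud's argument \cite[(2.8), (2.9)]{DI}. The complex $\Hig(\cG^n)$ lies in degrees $0,\dots,r$. By Serre's vanishing theorem, $h^q(\cL^k)=0$ for $q>r$ and $k\gg0$. Its terms are maximal Cohen-Macaulay, so their twists by $\cL^{-k}$ have no cohomology in degrees less than $r$ for $k\gg0$. Hence $h^q(\cL^{-k})=0$ for $q<r$ and $k\gg0$. Iterating (5.0.1) gives (3).
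\end{proof}

\begin{proof}[Proof of {\rm(\ref{A})~(3)}]
For $f={\rm id}_X$ we have $\Hig(\cG^0)=\bigoplus\Om^i_{X/s}[-i]$. So the first vanishing is a case of (\ref{C})~(3). By \cite[(2.21)]{T1}, the dualizing complex of $X$ is $\mathcal I_{X/s}\Om^d_{X/s}[d]$. The second vanishing is therefore dual to the first.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{mon})}]
Let $t$ be the generator of the log structure of $s$. The operator $N$ is the connecting morphism of
\[
0\lo\Om^\bul_{X/s}[-1]\xrightarrow{\,d\log t\wedge\,}\Om^\bul_{X/\kap}\lo\Om^\bul_{X/s}\lo0 .
\]
The forms $a^pe_I$ lift to closed forms in $\Om^\bul_{X/\kap}$. So this connecting morphism is zero on cohomology sheaves, and $N$ is nilpotent. By (\ref{A})~(2), $\gr N$ is the connecting morphism of the same sequence with zero differentials.

Set $Y:=s\times\mathbb G_m$, with coordinate $z$. Let $f\colon\widetilde X\to Y$ be the base change of $X\to s$ by the morphism $Y\to s$ given by $t\mapsto tz$. Regard $Y$, and hence $\widetilde X$, as a log scheme over $s$ through the first projection. Then $\widetilde X/s$ is log smooth and of Cartier type, with underlying scheme $X\times\mathbb G_m$.

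This scheme is quasi-$F$-split. Indeed, $\cW_h(\cO_X[z^{\pm1}])$ is graded by $\mathbb Z[1/p]$, and its part of degree $k\in\mathbb Z$ is $\cW_h(\cO_X)[z]^k$. A splitting sends $w[z]^{pk}$ to $\rho(w)z^k$ and kills all degrees outside $p\mathbb Z$.

We have $\Om^\bul_{\widetilde X/s}=\Om^\bul_{X/\kap}[z^{\pm1}]$, with $d\log z=d\log t$. Thus $\cH^n=H[z^{\pm1}]$ and $\nabla_1=z\partial/\partial z+N$. It follows that $\cH^n_0=H[z^{\pm p}]$, where $\nabla_1$ acts as $N$. The field $\theta_1$ is obtained from $\gr N$ by Frobenius twist and extension of scalars.

By (3.1.2), $(\gr N)^k$ has the same rank as $(N-N^p)^k$. This is the rank of $N^k$, since $1-N^{p-1}$ is invertible. A filtered map of finite dimensional vector spaces is strict if and only if it has the same rank as its graded map.
\end{proof}

\section{Proof of the log weak Lefschetz conjecture}
The cohomology of the pair $(Y,E)$ is computed by log forms vanishing along $E$. We raise the order of vanishing until Serre's theorem applies. A residue homotopy, familiar from \cite[II \S3]{De} and \cite[\S2]{EV}, controls the resulting change in cohomology.

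\begin{proof}[Proof of {\rm(\ref{D})}]
By (\ref{tor}), $Y$ is Cohen-Macaulay. So (1.6.1) holds for $c\gg0$, by Serre duality and Serre vanishing. Fix any $c$ satisfying (1.6.1).

\emph{Step 1: an embedding system adapted to $E$.} Choose an affine \'etale covering $U\to Y$ with a log smooth formal lift $\cU$ over $\cW(s)$, and a function $y$ on $\cU$ lifting an equation of $E$. We arrange that, on each component of $\cU$, either $y=1$ or $dy$ is part of a basis of the $1$-forms. In the second case $y\colon\cU\to\mathbb A^1_{\cW(s)}$ is log smooth and integral, hence flat \cite[(3.12), (4.5)]{K}.

Let $U_\bul$ be the \v Cech nerve of $U\to Y$. Define a simplicial formal log scheme over $\cW(s)$ by
\[
\cV_k:=\{(u_0,\dots,u_k;\,z_{ij})\mid u_i\in\cU,\ z_{ij}\in\mathbb G_m,\ y(u_j)=z_{ij}y(u_i),\ z_{ij}z_{jl}=z_{il}\}.
\]
The ratios of the local equations of $E$ give a closed immersion $U_\bul\to\cV_\bul$. The morphism $\cU\times\mathbb G_m\to\mathbb A^1_{\cW(s)}$, $(u,z)\mapsto y(u)/z$, is log smooth and integral. The projection $u_0\colon\cV_k\to\cU$ is a fiber product of $k$ base changes of it, so it is log smooth too.

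Write $y$ also for $y(u_0)$. The divisors $\cZ_k:=\{y=0\}$ are log smooth over $\cW(s)$, and they pull back to one another under the simplicial maps.

Work modulo $p^n$, and let $\cD_k$ be the log PD envelope of $U_k$ in $\cV_k$. Let $\cU_k\to\cU$ be the \'etale lift of the projection $u_0\colon U_k\to U$. Locally the embedding of $U_k$ extends to a $\cU$-morphism $\cU_k\to\cV_k$. As in \cite[(6.5)]{K}, this gives
\[
\cO_{\cD_k}=\cO_{\cU_k}\langle\xi_1,\dots,\xi_b\rangle,\tag{6.0.1}
\]
where the $d\xi_j$ form a basis of $\cO_{\cD_k}\otimes\Om^1_{\cV_k/\cU}$. In particular $\cO_{\cD_k}$ is flat over $\cW_n$, the function $y$ is a nonzerodivisor on it, and $\cO_{\cD_k}/y$ is the envelope of $E\times_YU_k$ in $\cZ_k$.

Let $\cE_\cD$ be the value of $\cE$ on $\cD_\bul$. For $a\geq1$ set
\[
C_{a,n}:=y^a\cE_\cD\otimes\Om^\bul_{\cV_\bul/\cW_n(s)}(\log\cZ_\bul),\qquad
R_a:=R\varprojlim_nR\Gamma(U_\bul,C_{a,n}).
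\]
Using a basis of $1$-forms which contains $dy$, one sees that
\[
0\lo C_{1,n}\lo\cE_\cD\otimes\Om^\bul_{\cV_\bul/\cW_n(s)}\lo(\cE_\cD/y)\otimes\Om^\bul_{\cZ_\bul/\cW_n(s)}\lo0
\]
is exact. By \cite[(6.4)]{K} and cohomological descent, the last two complexes compute the log crystalline cohomologies of $Y$ and $E$. So we have a distinguished triangle
\[
R_1\lo R\Gamma_\crys(Y/\cW(s),\cE)\overset{\iota^*}{\lo}R\Gamma_\crys(E/\cW(s),\iota^*\cE)\lo R_1[1].\tag{6.0.2}
\]

\emph{Step 2: vanishing for $a=c$.} The crystal property identifies $\cE_\cD$, with its connection, with the pull-back of the value of $\cE$ on $\cU_k$. By (6.0.1), $C_{a,n}$ is then locally the tensor product of the corresponding complex on $\cU_k$ and the PD de Rham complex of $\cW_n\langle\xi_1,\dots,\xi_b\rangle$. By the Poincar\'e lemma and descent, restriction to $U_\bul$ gives
\[
R\Gamma(U_\bul,C_{c,1})\simeq R\Gamma(Y,\cE_Y\otimes\Om^\bul_{Y/s}(\log E)(-cE)).
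\]
By (1.6.1), this complex has no cohomology in degrees less than $d$.

Flatness gives exact sequences $0\to C_{c,n-1}\overset{p}{\to}C_{c,n}\to C_{c,1}\to0$. By induction on $n$ and passage to the limit, $H^q(R_c)=0$ for $q<d$. The same sequences show that the cone of $p$ on $R_c$ is $R\Gamma(U_\bul,C_{c,1})$. Hence $H^d(R_c)$ is torsion free.

\emph{Step 3: comparison of $R_c$ and $R_1$.} On $C_{a,n}/C_{a+1,n}$ let $\sigma$ be the contraction with the residue along $\cZ_\bul$. Explicitly, for forms $\omega$, $\eta$ without pole along $\cZ_\bul$,
\[
\sigma\bigl(y^a(\omega+d\log y\wedge\eta)\bigr)=y^a\eta .
\]
This operator does not depend on the equation $y$. So it is compatible with the simplicial maps and with change of $n$. From
\[
\nabla\bigl(y^a(\omega+d\log y\wedge\eta)\bigr)=y^a\bigl(\nabla\omega+d\log y\wedge(a\omega-\nabla\eta)\bigr)
\]
we obtain $\nabla\sigma+\sigma\nabla=a$. Thus $a$ kills the cohomology of the cone of $R_{a+1}\to R_a$. It follows that $(c-1)!$ kills the cohomology of the cone of $R_c\to R_1$.

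By Step 2, the groups $H^q(R_1)$ for $q<d$ and the torsion subgroup of $H^d(R_1)$ inject into the cohomology of this cone. So they are killed by $(c-1)!$. The long exact sequence of (6.0.2) gives the theorem.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{wl})}]
(1): By (\ref{D}), $\iota^*[1/p]$ is bijective for $q\leq d-2$ and injective for $q=d-1$. By a theorem of Nakkajima, stated in \cite[(6.12)]{NY}, the pull-back by a morphism of proper SNCL schemes is strictly compatible with the weight filtrations on rational log crystalline cohomology. This gives the filtered assertions.

(2): Add the divisor $E$ to the log structure of $Y$. The result is an fs log smooth scheme over $s$ with the same underlying scheme, and its de Rham complex is $\Om^\bul_{Y/s}(\log E)$. It is of Cartier type by (\ref{tor})~(2). Applying (\ref{A})~(3) to it with $\cL=\cO_Y(E)$, we obtain (1.6.1) for $c=1$.
\end{proof}

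\end{document}
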